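# The L1 scheme on arbitrary time meshes: sectorial stability, nonsmooth data and maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the L1 discretization of $\partial_t^\alpha u+Au=f$ with no restriction on the time mesh. In the optimal sector $|\arg\lambda|<\pi-\alpha\pi/2$, the resolvent of the L1 matrix is dominated entrywise by its resolvent at a positive point, uniformly over all meshes. This yields stability and nonsmooth-data error bounds for sectorial operators in any Banach space, for both subdiffusion and diffusion-wave equations. We also prove discrete maximal $\ell^p$-regularity on arbitrary meshes. With natural weights it holds for all $1<p<\infty$. Without weights there is a finite critical exponent, strictly larger than the Sobolev exponent $1/\alpha$.

## 1. Introduction

### Setting

Fix $0<\alpha<1$ and put
$$\omega(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \kappa=-\omega',\qquad \gamma=\frac1{\Gamma(2-\alpha)},\qquad \theta_\alpha=\pi-\frac{\alpha\pi}2 .$$
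A *mesh* is any sequence $0=t_0<\dots<t_N=T$. Write $I_j=(t_{j-1},t_j]$, $\tau_j=|I_j|$ and $d_{nk}=t_n-t_{k-1}$. The L1 scheme for the Caputo problem $\partial_t^\alpha u+Au=f$, $u(0)=v$, is
$$\sum_{j=1}^n a_{nj}(U_j-U_{j-1})+AU_n=f_n,\qquad U_0=v,\qquad a_{nj}=\frac1{\tau_j}\int_{I_j}\omega(t_n-s)\,ds. \tag{1.1}$$
Let $D$ be the lower triangular $N\times N$ matrix given by the sum in (1.1) when $U_0=0$. Set
$$R(\lambda)=(\lambda+D)^{-1},\qquad P=D^{-1},\qquad \Sigma_\theta=\{\lambda\ne0:|\arg\lambda|\le\theta\}.$$
The entries $P_{nk}$ are the complementary kernels of [12].

Let $A$ be a closed operator in a complex Banach space $X$. Our basic hypothesis is:

**(S)** For some $0<\theta<\theta_\alpha$, every $\lambda\neq0$ with $|\arg\lambda|\ge\theta$ lies in the resolvent set of $A$, and $\|\lambda(\lambda-A)^{-1}\|\le M$.

The exact solution is then given by the Mittag-Leffler functions:
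$$u(t)=E_\alpha(-t^\alpha A)v+\int_0^t s^{\alpha-1}E_{\alpha,\alpha}(-s^\alpha A)f(t-s)\,ds. \tag{1.2}$$
The angle $\theta_\alpha$ cannot be enlarged, since $E_\alpha(-\lambda t^\alpha)$ grows exponentially when $|\arg\lambda|>\theta_\alpha$.

### Previous results

Jin, Lazarov and Zhou [4] proved $\|u(t_n)-U_n\|\le C\tau t_n^{-1}\|v\|$ for $f=0$ on uniform meshes, for operators of angle less than $\pi/4$. They asked for estimates in terms of the data on nonuniform meshes, and for an analysis of the diffusion-wave equation.

On **uniform meshes**, Jin, Li and Zhou [5] proved maximal $\ell^p$-regularity in UMD spaces, and Li, Wang and Xie [10] treated the diffusion-wave equation with nonsmooth data. These arguments use generating functions.

On **nonuniform meshes**, error bounds were proved in [17, 12, 7]. The sharpest pointwise bounds I know are those of Kopteva and Meng [8]. They cover quasi-graded meshes and their refinements with the same first step, for solutions with $\|\partial_t^lu\|\lesssim1+t^{\alpha-l}$. These analyses reduce the problem to a scalar inequality by an energy or maximum principle, so they need $A$ to be accretive, up to a shift, in the chosen norm.

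Recently Li, Liu and Zhang [11] bounded the entries of $R(\lambda)$ by the continuous kernel, for real $\lambda>0$ on quasi-uniform meshes with $\lambda\max\tau_j^\alpha\le1$. Nonuniform L1 schemes for diffusion-wave equations are studied in Hilbert spaces in [14, 1].

I know of no earlier result for the nonuniform L1 scheme with general sectorial operators, and of no maximal $\ell^p$-regularity theorem for it, even on graded meshes.

### New results

In Theorems 1 and 2 the constants depend only on $\alpha,\theta,M$. In particular, they do not depend on the mesh or on $T$.

**Theorem 1 (domination and stability).** *Let $\theta<\theta_\alpha$. On every mesh,*
$$|R_{nk}(\lambda)|\le C\,R_{nk}(c|\lambda|)\qquad(\lambda\in\Sigma_\theta,\ k\le n). \tag{1.3}$$
*If $A$ satisfies (S), the solution of (1.1) obeys*
$$\|U_n\|\le C\Big(\|v\|+\sum_{k\le n}P_{nk}\|f_k\|\Big). \tag{1.4}$$

Define
$$\eta_j=(\tau_j/t_j)^{2-\alpha},\qquad \mathcal E_n=\frac1{t_n}\sum_{j=1}^n\tau_j\max_{j\le k\le n}\eta_k .$$

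**Theorem 2 (nonsmooth data).** *Let $A$ satisfy (S). On every mesh the following hold.*

*(a) If $f=0$ and $v\in X$, then*
$$\|u(t_n)-U_n\|\le C\,\mathcal E_n\inf_{z\in\operatorname{dom}A}\big(\|v-z\|+t_n^\alpha\|Az\|\big).$$

*(b) If $v=0$, $f\in C^2([0,T];X)$ and $f_n=f(t_n)$, then*
$$\|u(t_n)-U_n\|\le C\,\mathcal E_n\sum_{l=0}^2t_n^{\alpha+l}\max_{[0,t_n]}\|f^{(l)}\|.$$

*(c) Let $1<2\alpha<2$ and $\theta<\pi-\alpha\pi$. For $v,v_1\in X$, let*
$$u(t)=E_{2\alpha}(-t^{2\alpha}A)v+tE_{2\alpha,2}(-t^{2\alpha}A)v_1$$
*be the mild solution of $\partial_t^{2\alpha}u+Au=0$, $u(0)=v$, $u'(0)=v_1$. Let $U$ solve the order-reduced L1 scheme of [14],*
$$D^2(U-\mathbf 1v-\mathbf tv_1)+AU=0,\qquad \mathbf 1=(1,\dots,1),\quad \mathbf t=(t_1,\dots,t_N).$$
*Then $\|u(t_n)-U_n\|\le C\,\mathcal E_n(\|v\|+t_n\|v_1\|)$.*

With $\tau=\max\tau_j$ we have
$$\mathcal E_n\le \frac1{t_n}\int_0^{t_n}\min(1,\tau/t)^{2-\alpha}dt\le\frac{2-\alpha}{1-\alpha}\,\frac{\tau}{t_n}.$$
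Thus the estimate of [4] holds on every mesh, in every Banach space, and for every admissible angle.

On the graded mesh $t_j=T(j/N)^r$, $r\ge1$, we have $\mathcal E_n\lesssim n^{-\min(r,2-\alpha)}$, with an extra factor $1+\log n$ if $r=2-\alpha$. These are the rates of [8], now for arbitrary $v\in X$. For $v\in\operatorname{dom}A^\sigma$, $0<\sigma\le1$, the infimum in (a) is $O(t_n^{\alpha\sigma})$. The error is then $O(N^{-\min(r\alpha\sigma,\,2-\alpha)})$ uniformly in $n$.

For maximal regularity we assume:

**(R)** $X$ is a closed subspace of a UMD space $Y$, and the operator family in (S) is R-bounded with bound $M$. Either $\theta<\pi/2$, or $Y$ is a Lebesgue space with exponent in $(1,\infty)$.

In Hilbert spaces (R) is the same as (S). The constants may now also depend on $p$ and $Y$.

**Theorem 3 (maximal regularity).** *Assume (R), $v=0$ and $1<p<\infty$.*

*(a) On every mesh and for every $n$,*
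$$\sum_{k\le n}P_{nk}\big(\|(DU)_k\|^p+\|AU_k\|^p\big)\le C\sum_{k\le n}P_{nk}\|f_k\|^p .$$

*(b) There is a number $p_*=p_*(\alpha)$, with $1/\alpha<p_*<\infty$, such that for $p>p_*$ the estimate*
$$\sum_{k}\tau_k\big(\|(DU)_k\|^p+\|AU_k\|^p\big)\le C\sum_{k}\tau_k\|f_k\|^p \tag{1.5}$$
*holds with one constant for all meshes. For $p<p_*$ no such constant exists, even for $X=\mathbb C$ and $A=1$.*

*(c) Suppose that, for some $K\ge1$ and $0<\delta\le1$,*
$$\tau_n\le K\tau_k^{\delta}d_{nk}^{1-\delta}\qquad(k\le n). \tag{1.6}$$
*Then (1.5) holds for every $1<p<\infty$, with $C$ depending also on $K$ and $\delta$.*

Condition (1.6) holds for quasi-uniform meshes and for all meshes with nonincreasing steps. It also holds for every graded mesh, with $\delta=1/r$: if $m=n-k+1$, then $\tau_n/d_{nk}\asymp m^{-1}$ and $\tau_k/d_{nk}\gtrsim m^{-r}$.

The exponent $p_*$ is characterized in Section 7. I do not compute it or decide the case $p=p_*$. No uniformity as $\alpha\to1$ is claimed.

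The proofs rest on two structures. On nodal values, $D$ has a maximum principle. On slopes, it is a Galerkin discretization of $\partial_t^\alpha$, so its numerical range has angle $\alpha\pi/2$ on every mesh. Sections 3 and 4 combine these facts. On uniform meshes, the link with the piecewise constant Galerkin method is already visible in [4] and [9].

## 2. The L1 matrix

Let $\Pi$ denote piecewise linear interpolation. Vectors on which $D$ acts are given the value $0$ at $t_0$. Integration by parts gives
$$\partial_t^\alpha y(t)=\omega(t)(y(t)-y(0))+\int_0^t(y(t)-y(s))\kappa(t-s)\,ds, \tag{2.1}$$
and $(DU)_n=\partial_t^\alpha\Pi U(t_n)$. Hence, with the hat functions $\phi_j$,
$$(DU)_n=a_{nn}U_n-\sum_{1\le j<n}b_{nj}U_j,\qquad b_{nj}=a_{n,j+1}-a_{nj}=\int_0^{t_n}\phi_j(s)\kappa(t_n-s)\,ds>0 .$$
Also $a_{nn}=\gamma\tau_n^{-\alpha}$ and $(D\mathbf 1)_n=a_{n1}\ge\omega(t_n)$. We use three elementary facts repeatedly.

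* **Comparison.** Let $\mu\ge0$. If for each $m$ either $W_m\le B_m$ or $((\mu+D)W)_m\le((\mu+D)B)_m$, then $W\le B$, by induction. The entries $R_{nk}(\mu)$, $k\le n$, are positive and decrease in $\mu$.
* **Locality.** The block of $D$ with indices $k,\dots,n$ is the L1 matrix of the mesh $t_{k-1},\dots,t_n$. In estimating $R_{nk}$ we may therefore assume $k=1$.
* **Scaling.** Dilating the mesh by $L$ multiplies $D$ by $L^{-\alpha}$.

**Lemma 4.** *Let $\mu\ge0$ and $0\le l<n$, and put $P_{0k}=0$.*

1. $\sum_{k>l}P_{nk}a_{k,l+1}=1$, *and* $\sum_{k>l}P_{nk}\le\Gamma(1-\alpha)(t_n-t_l)^\alpha$.
2. $\mu R(\mu)\mathbf 1\le\mathbf 1$, *and* $\sum_{k>l}R_{nk}(\mu)\ge(\mu+\gamma(t_n-t_l)^{-\alpha})^{-1}$.
3. $R_{nk}(\mu)$ *is nonincreasing in* $n\ge k$.
4. $\sum_k|P_{nk}-P_{lk}|\le C(t_n-t_l)^\alpha$.
5. $P_{nk}\ge c\,\tau_kd_{nk}^{\alpha-1}$ *for* $k\le n$.

Parts 1–3 are essentially known [12, 13, 2]. We include the short proofs.

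*Proof.* For 1 and 2, take $l=0$ by locality. Part 1 follows from $PD\mathbf 1=\mathbf 1$. For part 2, use $D\mathbf 1\ge0$ and
$$((\mu+D)\mathbf t)_m\le t_n(\mu+\gamma t_n^{-\alpha})\qquad(m\le n).$$

For 3, take $k=1$ and let $z_j$ be the increments of $R(\mu)\mathbf e_1$. Then $\sum_j(a_{nj}+\mu)z_j=\delta_{n1}$. Since $\omega+\mu$ is log-convex, the quotient $(\omega(t_n-s)+\mu)/(\omega(t_{n-1}-s)+\mu)$ is nonincreasing in $s$. Its weighted means $\rho_j=(a_{nj}+\mu)/(a_{n-1,j}+\mu)$ are therefore nonincreasing in $j$. If $n\ge2$ and $z_2,\dots,z_{n-1}\le0$, then
$$-(a_{nn}+\mu)z_n=\sum_{j<n}\rho_j(a_{n-1,j}+\mu)z_j\ge\rho_1\sum_{j<n}(a_{n-1,j}+\mu)z_j\ge0 .$$

For 4, we may assume $l\ge1$. The numbers $a_{k1}$ decrease in $k$, so parts 1 and 3 give
$$a_{l1}\sum_{k\le l}|P_{lk}-P_{nk}|\le\sum_{k\le l}(P_{lk}-P_{nk})a_{k1}=\sum_{k>l}P_{nk}a_{k1}\le a_{l1}\sum_{k>l}P_{nk}.$$
Now apply part 1.

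For 5, take $k=1$ and $\tau_1=1$. The function $y=t^{\alpha-1}$ satisfies
$$\omega(t)y(t)+\int_0^t(y(t)-y(s))\kappa(t-s)\,ds=0 .$$
Put $W_1=2/\alpha$ and $W_j=y(t_j)$ for $j\ge2$. By convexity, $\Pi W\ge y$ on $[1,T]$. For $n\ge2$ the function $s\mapsto\kappa(t_n-s)$ increases on $[0,1]$, so Chebyshev's integral inequality gives
$$\int_0^1\Pi W\,\kappa(t_n-s)\,ds\ge\frac1\alpha\int_0^1\kappa(t_n-s)\,ds\ge\int_0^1y\,\kappa(t_n-s)\,ds .$$
By (2.1), $(DW)_n\le0$ for $n\ge2$. Hence $W\le(2\gamma/\alpha)P\mathbf e_1$. ∎

## 3. The resolvent in the maximum norm

**Proposition 5.** *For $\theta<\theta_\alpha$ there is $K_\theta\ge1$ such that $\|R(\lambda)\|_{\infty}\le K_\theta/|\lambda|$ for all $\lambda\in\Sigma_\theta$ and all meshes.*

*Proof.* By scaling, assume $|\lambda|=1$. Let $(\lambda+D)U=f$. In Steps 1–3 we assume
$$f_0=0,\qquad |f_j|\le1,\qquad |f_j-f_{j-1}|\le\tau_j, \tag{3.1}$$
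and prove $\|U\|_\infty\le C$.

**Step 1: the equation for the slopes.** Put $V_j=(U_j-U_{j-1})/\tau_j$ and
$$\kappa_{mj}=\int_{I_m}\int_{I_j}\kappa(t-s)\,ds\,dt\qquad(j<m).$$
Subtracting consecutive equations gives
$$\lambda\tau_mV_m+(GV)_m=f_m-f_{m-1},\qquad (GV)_m=\tau_ma_{mm}V_m-\sum_{j<m}\kappa_{mj}V_j .$$

Identify a vector $z$ with the step function equal to $z_j$ on $I_j$ and to zero elsewhere. Direct integration and Plancherel's theorem give
$$Q(z):=\sum_m(Gz)_m\bar z_m=\int_0^\infty\kappa(h)\int_{\mathbb R}(z(t)-z(t-h))\bar z(t)\,dt\,dh=\frac1{2\pi}\int_{\mathbb R}(i\xi)^\alpha|\hat z|^2d\xi .$$
The last expression shows that $|\arg Q(z)|\le\alpha\pi/2$. The middle one shows that
$$2\operatorname{Re}Q(z)\ge\mathcal D(z):=\sum_{j<m}\kappa_{mj}|z_m-z_j|^2 .$$
Since $\theta+\alpha\pi/2<\pi$, we conclude that
$$\|z\|_{L^2}^2+\mathcal D(z)\le C\,\big|\lambda\|z\|_{L^2}^2+Q(z)\big| . \tag{3.2}$$

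**Step 2: localization.** For $L\ge1$ put
$$S=\sup_x\sum_{j:\ t_{j-1}\in[x,x+L]}\tau_j|V_j|^2 .$$
Fix $n$ with $\tau_n\le L$ and truncate the mesh at $t_n$. Set
$$\chi_j=\Big(1-\frac{t_{n-1}-t_{j-1}}{2L}\Big)_+,\qquad z_j=\chi_jV_j .$$
The cells on which $\chi\ne0$ lie in $J=[t_{n-1}-2L,t_{n-1}+L]$. We have
$$\lambda\tau_mz_m+(Gz)_m=\chi_m(f_m-f_{m-1})+\sum_{j<m}\kappa_{mj}(\chi_m-\chi_j)V_j .$$
Multiply by $\bar z_m$ and sum. Using $|z_m|\le|V_j|+|z_m-z_j|$ and (3.2), we obtain
$$\|z\|_{L^2}^2+\mathcal D(z)\le C\big(L^{1/2}\|z\|_{L^2}+H+H^{1/2}\mathcal D(z)^{1/2}\big),$$
where
$$H=\sum_j\sigma_j|V_j|^2,\qquad \sigma_j=\sum_{j<m\le n}\kappa_{mj}(\chi_m-\chi_j).$$
Thus $\|z\|_{L^2}^2\le C(L+H)$.

For $t\in I_m$ and $s\in I_j$ we have $0\le\chi_m-\chi_j\le\min(1,(t-s)/L)+\min(1,\tau_j/L)$. Therefore
$$\sigma_j\le\tau_j\int_0^\infty\kappa(h)\min(1,h/L)\,dh+\gamma\tau_j^{1-\alpha}\min(1,\tau_j/L)\le C\tau_jL^{-\alpha}.$$
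If $\operatorname{dist}(I_j,J)\ge iL$ with $i\ge1$, then also
$$\sigma_j\le3L\tau_j\kappa(iL)=C\tau_jL^{-\alpha}i^{-1-\alpha}.$$
For each integer $i\ge0$, consider the cells at distance in $[iL,(i+1)L)$ from $J$. All but the first have their left endpoints in an interval of length $4L$. The sum of $\tau_j|V_j|^2$ over these cells is thus at most $CS$. Summing over $i$ gives $H\le CL^{-\alpha}S$.

Now take any sum in the definition of $S$. Only its last cell can be longer than $L$, and such a cell contributes at most $4\|U\|_\infty^2/L$. Choose $n$ as the last of the remaining cells. Then $\chi_j\ge1/2$ on all of them. Hence
$$S\le4\|U\|_\infty^2/L+CL+CL^{-\alpha}S .$$
For all sufficiently large $L$, it follows that
$$S\le8\|U\|_\infty^2/L+CL. \tag{3.3}$$

**Step 3: recovering $U$.** Choose $n$ with $|U_n|=\|U\|_\infty$. Let $\ell=(4\gamma)^{1/\alpha}$, take $L\ge\ell$, and put $\varepsilon=(\ell S)^{1/2}$. By Cauchy–Schwarz, $|U_n-U_m|\le\varepsilon$ whenever $0\le t_n-t_m<\ell$. If $t_n<\ell$, this gives $|U_n|\le\varepsilon$.

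Otherwise let $l$ be the largest index with $t_l\le t_n-\ell$. By locality,
$$U_n=\sum_{m>l}P_{nm}(DU)_m+\sum_{m>l}P_{nm}\sum_{1\le j\le l}b_{mj}U_j .$$
The last term has modulus at most $|U_n|$, by Lemma 4(1). For $l<m\le n$ the equation gives $|(DU)_m+\lambda U_n|\le1+\varepsilon$. Finally, $\sigma:=\sum_{m>l}P_{nm}\ge4$ by Lemma 4(2). Thus
$$\sigma|U_n|\le\sigma(1+\varepsilon)+2|U_n| .$$

In both cases $\|U\|_\infty\le2+2(\ell S)^{1/2}$. Taking $L$ large in (3.3) yields $\|U\|_\infty\le C$.

**Step 4: bounded data.** Now assume only $\|f\|_\infty\le1$, and put $W=R(1)f$. Then $|W|\le1$ and $|DW|\le2$. By Lemma 4(4) and concavity,
$$|\Pi W(s)-W_n|\le C(t_n-s)^\alpha\qquad(s\le t_n),$$
where $\Pi W=0$ on $(-\infty,0]$. For $0<h\le1$, set $W^h_n=h^{-1}\int_{t_n-h}^{t_n}\Pi W$. Then $\|W-W^h\|_\infty\le Ch^\alpha$, and $\frac h2W^h$ satisfies (3.1).

The identity $R(\lambda)f=W+(1-\lambda)R(\lambda)W$ now gives
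$$\|R(\lambda)\|_\infty\le1+C/h+Ch^\alpha\|R(\lambda)\|_\infty .$$
The norm is finite because the matrix is finite. Choose $h$ small. ∎

## 4. Proof of Theorem 1

### Quotients of resolvent columns

Fix $\mu\ge0$ and $\lambda$ with $\lambda+D$ invertible. Put
$$V_m=R_{m1}(\mu),\qquad Z_m=\frac{R_{m1}(\lambda)}{V_m},\qquad Z_m^*=\max_{1\le j\le m}|Z_j|,\qquad \tilde b_{mj}=b_{mj}\frac{V_j}{V_m}.$$
Lemma 4(3) gives the key inequality $\tilde b_{mj}\ge b_{mj}$. The equations for the two columns give $Z_1=(\mu+a_{11})/(\lambda+a_{11})$ and, for $m\ge2$,
$$\sum_{j<m}\tilde b_{mj}=\mu+a_{mm},\qquad(\lambda+a_{mm})Z_m=\sum_{j<m}\tilde b_{mj}Z_j . \tag{4.1}$$
Consequently $((\lambda+D)Z)_1=\mu+a_{11}$ and, for $m\ge2$,
$$((\lambda+D)Z)_m=\sum_{j<m}(\tilde b_{mj}-b_{mj})Z_j,\qquad \sum_{j<m}(\tilde b_{mj}-b_{mj})=\mu+a_{m1}. \tag{4.2}$$

**Lemma 6.** *There is $c_0=c_0(\alpha)\in(0,\gamma/2]$ with the following property. If $1\le l\le n$ and $|\lambda-\mu|(t_n-t_l)^\alpha\le c_0$, then $Z_n^*\le\frac43Z_l^*$. If moreover $l=1$, then $|Z_n-Z_1|\le\frac13|Z_1|$.*

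*Proof.* Put $(\tilde Dz)_m=\sum_{1\le j<m}\tilde b_{mj}(z_m-z_j)$. By (4.1), $(\tilde DZ)_m=(\mu-\lambda)Z_m$ for $m\ge2$.

Let $\psi(t)=(t-t_l)_+^\alpha$. Since $\tilde b\ge b$ and $\psi$ is concave on $[t_l,\infty)$, for $m>l$ we have
$$(\tilde D\psi)_m\ge\int_{t_l}^{t_m}(\psi(t_m)-\psi(s))\kappa(t_m-s)\,ds=\int_0^1(1-x^\alpha)\kappa(1-x)\,dx=:c_1>0 .$$
Let $z$ agree with $Z$ up to index $l$ and satisfy $\tilde Dz=0$ afterwards. Each $z_m$ is a convex combination of $Z_1,\dots,Z_l$. Comparison for $\tilde D$ gives
$$|Z_m-z_m|\le c_1^{-1}|\lambda-\mu|\,\psi(t_m)Z_n^*\qquad(m\le n).$$
With $c_0=\min(c_1/4,\gamma/2)$, the right side is at most $Z_n^*/4$. Both claims follow. ∎

Taking $\mu=0$ and using locality, we obtain, for complex $\lambda$ and real $\nu\ge0$,
$$|R_{nk}(\lambda)|\le3P_{nk}\qquad\text{if }|\lambda|d_{nk}^\alpha\le c_0, \tag{4.3}$$
$$R_{nk}(\nu)\ge\frac23\,\frac{a_{kk}}{\nu+a_{kk}}P_{nk}\qquad\text{if }\nu(t_n-t_k)^\alpha\le c_0 . \tag{4.4}$$
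For $\mu=0$ and $\lambda=\nu$ we also have $0\le Z\le1$. Then (4.2) gives $(\nu+D)Z\le D\mathbf 1$, so $Z\le\mathbf 1-\nu R(\nu)\mathbf 1$. By Lemma 4(2),
$$R_{nk}(\nu)\le\frac{P_{nk}}{1+\nu d_{nk}^\alpha/\gamma}\qquad(\nu\ge0). \tag{4.5}$$

### Proof of (1.3)

Assume $k=1$ and $|\lambda|=1$. Take $\mu=1/(4K_\theta)$, and choose $L$ with $\omega(L)=\mu$. We must bound $Z$.

By (4.1), $|Z_1|\le C$ and $|Z_m|\le CZ^*_{m-1}$. Cover $[t_1,t_1+L]$ by a bounded number of intervals of length $(c_0/2)^{1/\alpha}$. Use the one-step bound at the first node in each interval, and Lemma 6 at its other nodes. This gives $|Z_m|\le C$ for $t_m\le t_1+L$.

Split $(\lambda+D)Z=f'+f''$, where $f'$ is supported on these nodes and $f''$ on the later ones. By (4.2), $|f'|\le C(I+D)\mathbf 1$, so $|R(1)f'|\le C$. The resolvent identity and Proposition 5 then give $\|R(\lambda)f'\|_\infty\le C$.

At the later nodes $a_{m1}\le\omega(L)=\mu$, so $\|f''\|_\infty\le2\mu\|Z\|_\infty$. Therefore
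$$\|Z\|_\infty\le C+2\mu K_\theta\|Z\|_\infty=C+\tfrac12\|Z\|_\infty .$$
This proves (1.3) with $c=\mu$.

### Proof of (1.4)

Let $\Gamma_\varrho$ be the boundary of $\Sigma_\theta\cup\{|\lambda|\le\varrho\}$. If $\Phi$ is holomorphic near this set and decays like a negative power at infinity, the Dunford integral gives
$$\|\Phi(A)\|\le\frac M{2\pi}\int_{\Gamma_\varrho}|\Phi(\lambda)|\frac{|d\lambda|}{|\lambda|}. \tag{4.6}$$
Take $\Phi=R_{nk}$ and $\varrho=c_0d_{nk}^{-\alpha}$. Its poles $-a_{jj}$, $k\le j\le n$, lie outside the set. Use (4.3) on the arc, and (1.3) with (4.5) on the rays. This gives $\|R_{nk}(A)\|\le CP_{nk}$.

Since $U_n=\sum_kR_{nk}(A)(f_k+a_{k1}v)$, Lemma 4(1) finishes the proof. ∎

## 5. Proof of Theorem 2

### Consistency

By (2.1), the truncation error of a function $y$ is
$$(\mathcal Ty)_m:=\partial_t^\alpha(\Pi y-y)(t_m)=\int_0^{t_m}(y-\Pi y)(s)\,\kappa(t_m-s)\,ds .$$
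Call $I_j$ *long* if $t_{j-1}<t_j/2$. On a long cell, $\eta_j\ge1/4$.

**Lemma 7.** *Let $\psi>0$ satisfy $\psi(s)\le C\psi(t)$ for $\frac12\le s/t\le2$. Suppose that $y$ is continuous on $[0,T]$, that $t\|y'\|+t^2\|y''\|\le C\psi(t)$, and that the oscillation of $y$ on each long cell $I_j$ is at most $C\psi(t_j)$. Then*
$$\|(\mathcal Ty)_m\|\le Ct_m^{-\alpha}\psi(t_m)\max_{t_m/2\le t_j\le t_m}\eta_j+Ct_m^{-1-\alpha}\sum_{j\le m}\tau_j\psi(t_j)\eta_j .$$

*Proof.* For $s\in I_j$ we have
$$\|(y-\Pi y)(s)\|\le C\psi(t_j)\,t_j^{-2}\tau_j(t_j-s).$$
If $I_j$ is not long, this is the usual interpolation estimate. If it is long, both $y(s)$ and $\Pi y(s)$ are within $C\psi(t_j)(t_j-s)/t_j$ of $y(t_j)$.

The integral over $s\le t_m/2$ gives the second term. For $s>t_m/2$, let $\bar\tau$ be the length of the largest cell involved. Then $\tau_j(t_j-s)\le\bar\tau\min(\bar\tau,t_m-s)$, and
$$\int_0^\infty\bar\tau\min(\bar\tau,x)\kappa(x)\,dx=C\bar\tau^{2-\alpha}.$$
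This gives the first term. ∎

### A barrier adapted to the mesh

The use of barriers follows [7, 8]. Ours is built from the mesh itself. For $0<\beta<\alpha/2$ and a finitely supported probability measure $\mathfrak m$ on $(0,\infty)$, put
$$g(t)=\int(1+t/s)^{-1-\beta}d\mathfrak m(s),\qquad h(t)=\int(1+t/s)^{-1}d\mathfrak m(s).$$
The following properties are immediate for a point mass, and pass to $\mathfrak m$ by integration:

* $g\le h\le1$, and both functions are nonincreasing.
* $t^{1+\beta}g(t)$ and $th(t)$ are nondecreasing.
* $t|g'|+t^2|g''|\le Cg$, and likewise for $h$.
* $\int_0^tg\le Cth(t)$, and $\int_0^1(1-x)^{\alpha-1}g(tx)\,dx\asymp h(t)$.

**Lemma 8.** *If $\eta_j\le Kg(t_j)h(t_j)^{\beta-1}$ for all $j$, then*
$$\sum_kP_{mk}g(t_k)\le Ct_m^\alpha h(t_m),\qquad C=C(\alpha,\beta,K).$$

*Proof.* Let
$$B(t)=\frac{t^\alpha}{\Gamma(\alpha)}\int_0^1(1-x)^{\alpha-1}g(tx)\,dx .$$
Then $\partial_t^\alpha B=g$, $B\asymp t^\alpha h$ and $t|B'|+t^2|B''|\le CB$. On a long cell, $1/4\le\eta_j\le Kh(t_j)^\beta$. The oscillation of $B$ there is thus at most $Ct_j^\alpha\le Ct_j^\alpha h(t_j)$.

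Apply Lemma 7 with $\psi=t^\alpha h$. We have $\eta_jh(t_j)\le K(gh^\beta)(t_j)$, the function $t^{1+2\beta}gh^\beta$ is nondecreasing, and $\sum_{j\le m}\tau_jt_j^{\alpha-2\beta-1}\le Ct_m^{\alpha-2\beta}$. Hence
$$|(\mathcal TB)_m|\le Cg(t_m)h(t_m)^\beta .$$
So there is $h_0>0$ such that $(DB)_m\ge g(t_m)/2$ whenever $h(t_m)\le h_0$. At the other nodes, Lemma 4(1) gives $(Pg)_m\le Ct_m^\alpha\le CB(t_m)$. Comparison completes the proof. ∎

Now fix $n$, truncate the mesh at $t_n$, and take $\beta=\alpha/3$. Put $\eta_j^*=\max_{j\le k\le n}\eta_k$ and $\eta_{n+1}^*=0$, and choose
$$\mathfrak m=\sum_{j\le n}(\eta_j^*-\eta_{j+1}^*)\,\delta_{t_j}.$$
This is a probability measure because $\eta_1^*=1$. Moreover,
$$\eta_j\le4g(t_j),\qquad h(t_n)\le t_n^{-1}\int s\,d\mathfrak m(s)=\mathcal E_n .$$
In particular Lemma 8 applies. Lemma 7, with $\psi=t^\alpha$ and then $\psi=1$, gives
$$t\|y'\|+t^2\|y''\|\le t^\alpha\ \Longrightarrow\ \|(\mathcal Ty)_m\|\le Cg(t_m)\ \Longrightarrow\ (P\|\mathcal Ty\|)_m\le Ct_m^\alpha h(t_m), \tag{5.1}$$
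$$\|y\|+t\|y'\|+t^2\|y''\|\le1\ \Longrightarrow\ \|(\mathcal Ty)_m\|\le Ct_m^{-\alpha}h(t_m). \tag{5.2}$$

**Lemma 9.** *Put $\varphi(x)=x(1+x)^{-3/2}$. Let $\lambda\in\Sigma_\theta$ or $|\lambda|t_n^\alpha\le c_0$. If $|y|\le1$ and $t|y'|+t^2|y''|\le\min(1,|\lambda|t^\alpha)$ on $(0,t_n]$, then*
$$|(R(\lambda)\mathcal Ty)_n|\le C\,\mathcal E_n\,\varphi(|\lambda|t_n^\alpha).$$

*Proof.* In the disc, use (4.3) and (5.1). In the sector, put $\nu=|\lambda|$. By (1.3) it suffices to bound $W=R(c\nu)|\mathcal Ty|$.

Let $B(t)=h(t)\varphi(\nu t^\alpha)$. Then $0\le B\le1$, $t|B'|+t^2|B''|\le CB$, and
$$\int_0^tB\le th(t)\int_0^\infty\varphi(\nu s^\alpha)\frac{ds}s\le Cth(t).$$
Splitting (2.1) at $t/2$ gives $\partial_t^\alpha B\ge-Ct^{-\alpha}h$. By (5.2), with $x_m=\nu t_m^\alpha$,
$$((c\nu+D)B)_m\ge t_m^{-\alpha}h(t_m)\big(cx_m\varphi(x_m)-C\big).$$
If $x_m$ exceeds a suitable constant $x_0$, the right side is at least $|(\mathcal Ty)_m|$, again by (5.2). If $x_m\le x_0$, then (5.1) gives $W_m\le Cx_mh(t_m)\le CB(t_m)$. Comparison yields $W_n\le CB(t_n)$. ∎

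### Conclusion of the proof

For every $\theta'<\theta_\alpha$ and real $b$, we have $|E_{\alpha,b}(-z)|\le C/(1+|z|)$ on $\Sigma_{\theta'}$ [15, Theorem 1.6]. By Cauchy's estimates, $y(t)=E_\alpha(-\lambda t^\alpha)$ satisfies the hypotheses of Lemma 9 up to a constant factor.

**(a)** The scalar error is
$$e_n(\lambda)=E_\alpha(-\lambda t_n^\alpha)-(R(\lambda)D\mathbf 1)_n=(R(\lambda)\mathcal Ty)_n,$$
and $u(t_n)-U_n=e_n(A)v$. Both $e_n(\lambda)$ and $e_n(\lambda)/\lambda$ are holomorphic at $0$. Apply (4.6) to each, with $\varrho=c_0t_n^{-\alpha}$. Lemma 9 gives
$$\|e_n(A)\|\le C\mathcal E_n,\qquad\|e_n(A)z\|\le C\mathcal E_nt_n^\alpha\|Az\|\quad(z\in\operatorname{dom}A).$$

**(b)** The kernel $F(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$ satisfies $\|F(t)\|+t\|F'(t)\|\le Ct^{\alpha-1}$, by (4.6). Differentiating (1.2) gives
$$t\|u'\|+t^2\|u''\|\le Ct^\alpha\sum_{l=0}^2t_n^l\max_{[0,t_n]}\|f^{(l)}\|\qquad(t\le t_n).$$
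The error solves (1.1) with zero initial value and source $\mathcal Tu$. Apply (1.4) and (5.1).

**(c)** Write $\lambda=-\zeta^2$. If $\lambda\in\Sigma_\theta$, then $|\arg(\pm\zeta)|\le(\pi+\theta)/2<\theta_\alpha$. We have
$$D^2(D^2+\lambda)^{-1}=\tfrac12\sum_\pm R(\pm\zeta)D,\qquad E_{2\alpha,b}(-\lambda t^{2\alpha})=\tfrac12\sum_\pm E_{\alpha,b}(\mp\zeta t^\alpha).$$
So the scalar error associated with $v$ is $\frac12\sum_\pm e_n(\pm\zeta)$.

For $v_1$, put $y_\zeta=tE_{\alpha,2}(-\zeta t^\alpha)-t$. Then $\partial_t^\alpha y_\zeta+\zeta y_\zeta=-\zeta t$, so the associated scalar error is
$$\tfrac12\sum_\pm\big(R(\pm\zeta)\mathcal Ty_{\pm\zeta}\big)_n .$$
Since $y_\zeta'=E_\alpha(-\zeta t^\alpha)-1$, Lemma 9 applies to $y_\zeta/(Ct_n)$.

The two errors are therefore bounded by $C\mathcal E_n\varphi(|\lambda|^{1/2}t_n^\alpha)$ and by $t_n$ times this quantity. Both are even in $\zeta$, hence holomorphic in $\lambda$. Apply (4.6) with $\varrho=c_0^2t_n^{-2\alpha}$. ∎

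## 6. Proof of Theorem 3(a) and (c)

We use two published results. In them, sectorial operators are injective with dense domain and range. We write $\omega_H$ and $\omega_R$ for the angles of the bounded $H^\infty$-calculus and of R-sectoriality.

* **Hieber–Prüss [3].** Let $-B$ generate a positive contraction semigroup on $L^q(S)$, $1<q<\infty$, with $B$ injective. If $Y$ is UMD, then $B$ has a bounded $H^\infty$-calculus on $L^q(S;Y)$, with $\omega_H(B)\le\pi/2$.
* **Kalton–Weis [6, Theorems 5.3 and 6.3].** On a UMD space, an operator $B$ with a bounded $H^\infty$-calculus is R-sectorial, and $\omega_R(B)=\omega_H(B)$. If $A$ is R-sectorial, commutes with $B$ in the resolvent sense, and $\omega_R(A)+\omega_H(B)<\pi$, then $\|Ax\|+\|Bx\|\le C\|(A+B)x\|$ on the common domain.

**Proposition 10.** *Assume (R) and $1<q<\infty$. There is $c_2\in(0,1]$ such that, on every mesh and for all $\mu\ge0$, the vector $U^\mu=(D+\mu+A)^{-1}f$ satisfies*
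$$\sum_kR_{nk}(c_2\mu)\|AU_k^\mu\|^q\le C\sum_kR_{nk}(c_2\mu)\|f_k\|^q .$$

*Proof.* Fix $\theta'\in(\theta,\theta_\alpha)$. For $\lambda\in\Sigma_{\theta'}$ we have $|\lambda+\mu|\ge\cos(\theta'/2)(|\lambda|+\mu)$. Thus (1.3) gives, for a suitable $c_2$,
$$|R(\lambda+\mu)|\le CR(c_2|\lambda|+c_2\mu)\quad\text{entrywise}. \tag{6.1}$$

Truncate the mesh at $t_n$. Put $B_0=D+c_2\mu$, $B=D+\mu$ and $w_k=R_{nk}(c_2\mu)>0$. The off-diagonal entries of $B_0$ are nonpositive, and
$$B_0\mathbf 1\ge0,\qquad B_0^{\mathsf T}w=\mathbf e_n\ge0 .$$
Hence $e^{-sB_0}$ and $e^{-sB}$ are positive contractions on $\ell^\infty$ and on $\ell^1(w)$, and therefore on $\ell^q(w)$.

To obtain uniform constants, take any sequence of meshes, shifts $\mu$ and pairs $(X,A)$ satisfying (R) with the same $Y,\theta,M$, and form their $\ell^q$-direct sum. A bound for every such sum implies a uniform bound. We may assume that each $A$ is injective: replace it by $A+\varepsilon$, which satisfies (R) uniformly, and let $\varepsilon\to0$ at the end. Density of domain and range then follows from reflexivity.

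The direct sum is a closed subspace of a space $L^q(S;Y)$, invariant under the resolvents of $B$. On it, $A$ is R-sectorial with $\omega_R(A)\le\theta$, by Kahane's inequality and Fubini's theorem, and $A$ commutes with $B$. By Hieber–Prüss, $B$ and $B_0$ have bounded $H^\infty$-calculi of angle at most $\pi/2$. If $\theta<\pi/2$, the sum theorem finishes the proof.

Suppose instead that $Y$ is a Lebesgue space. By Kalton–Weis, $\{\nu(\nu+B_0)^{-1}:\nu>0\}$ is R-bounded on $L^q(S;Y)$. In this space R-boundedness is equivalent to a square function estimate, so it is inherited under pointwise domination by positive operators. By (6.1), the family $\{\lambda(\lambda+B)^{-1}:\lambda\in\Sigma_{\theta'}\}$ is R-bounded. Thus
$$\omega_H(B)=\omega_R(B)\le\pi-\theta'<\pi-\theta,$$
and the sum theorem applies again. ∎

**Part (a)** is the case $\mu=0$, together with $DU=f-AU$.

**Part (c).** Apply Lemma 8 with $\mathfrak m=\delta_{\tau_1}$ and $\beta=\min(\delta/2,\alpha/3)$. Its hypothesis holds because
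$$\eta_j\le K(\tau_1/t_j)^\delta\le2K(1+t_j/\tau_1)^{-2\beta}.$$
Since $g(t_1)\ge1/4$, we obtain $P_{n1}\le C\tau_1t_n^{\alpha-1}$. Locality and Lemma 4(5) give
$$P_{nk}\asymp\tau_kd_{nk}^{\alpha-1}.$$
Extend the mesh to $t_{N'}=2T$ by equal steps no longer than $\min\tau_k$. This preserves (1.6). Then $P_{N'k}\asymp T^{\alpha-1}\tau_k$ for $k\le N$. Extend $f$ by zero and apply (a) with $n=N'$. ∎

## 7. The critical exponent: proof of Theorem 3(b)

In this section vectors are identified with step functions, extended by zero to $\mathbb R$. For a mesh of $[0,1]$, put $\rho_k=P_{Nk}/\tau_k$. For $1<r<\infty$ and $r'=r/(r-1)$, define
$$\Lambda(r)=\sup_{\text{meshes of }[0,1]}\|\rho\|_{L^{r'}},\qquad p_*=\inf\{r:\Lambda(r)<\infty\}.$$
The function $\Lambda$ is nonincreasing. By duality, scaling and locality, $\Lambda(r)$ is the best constant in
$$\sum_{k>l}P_{nk}F_k\le\Lambda(r)(t_n-t_l)^{\alpha-1/r}\|F\|_{L^r(t_l,t_n)}\qquad(F\ge0). \tag{7.1}$$

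### 7.1. The exponent is finite

The argument adapts the self-improvement of one-sided $A_1$ weights [16]. By locality we may prepend a cell of length one. So consider a mesh of $[0,2]$ with $\tau_1=1$, and again write $\rho_k=P_{Nk}/\tau_k$.

Block inversion of $D$ gives, for $i\le j<N$,
$$P_{Ni}=\sum_{m\le j}z_mP_{mi},\qquad z_m=\sum_{l>j}P_{Nl}b_{lm}\ge0. \tag{7.2}$$
For $j=N$ the same representation holds with $z=\mathbf e_N$. If $k<m\le j$, Lemma 4(1) and 4(5) give
$$\sum_{i>k}P_{mi}\le C(t_j-t_k)^\alpha d_{jk}^{1-\alpha}P_{mk}/\tau_k .$$
Multiply by $z_m$ and sum over $m$. The result is
$$\sum_{k<i\le j}P_{Ni}\le C\rho_k\big((t_j-t_k)+(t_j-t_k)^\alpha\tau_k^{1-\alpha}\big). \tag{7.3}$$

Define a majorant of $\rho$ by
$$w(s)=\rho_k\Big(\frac{\tau_k}{t_k-s}\Big)^{1-\alpha},\qquad t_{k-1}\le s<t_k .$$
Then $\int_{I_k}w=P_{Nk}/\alpha$. By Lemma 4(1), $\int w\le C$ and $w(0)=P_{N1}\le y_0$ for a constant $y_0$. We claim that
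$$\int_s^xw\le C(x-s)w(s)\qquad(0\le s<x\le2). \tag{7.4}$$
If $x$ is a node, this follows from (7.3) and $\int_s^{t_k}w=(t_k-s)w(s)/\alpha$. For other $x$ it follows because the left side is convex in $x$ on each cell.

On each cell, $w$ increases continuously to infinity. So for $y>y_0$, every component of $\{w>y\}$ has a left endpoint $s$ with $w(s)=y$. By (7.4),
$$\int_{\{w>y\}}w\le Cy\,|\{w>y\}| .$$
Multiply by $\varepsilon y^{\varepsilon-1}$ and integrate over $y>y_0$. This gives
$$\int w^{1+\varepsilon}\le y_0^\varepsilon\int w+C\varepsilon\int w^{1+\varepsilon}.$$
The integrals are finite if $(1+\varepsilon)(1-\alpha)<1$. For small $\varepsilon$ we can absorb the last term. Hence $\Lambda(1+1/\varepsilon)<\infty$.

### 7.2. The exponent exceeds $1/\alpha$

Take a mesh of $[0,1]$ with $N$ cells. Append the single cell $(1,2]$, and then a copy of the original mesh on $[2,3]$. Let $N'=2N+1$. We have
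$$b_{N+1,N}\ge\gamma-\omega(1)=\alpha\gamma,$$
and $P_{N',N+1}\ge c$ by Lemma 4(5). Thus (7.2) gives $P_{N'k}\ge c_3P_{Nk}$ for $k\le N$, with $c_3=c_3(\alpha)>0$.

The new density is therefore at least $c_3\rho$ on $[0,1]$, and is a translate of $\rho$ on $[2,3]$. If $\Lambda(r)<\infty$, scaling and taking the supremum over meshes give
$$(1+c_3^{r'})^{1/r'}\le3^{\alpha-1/r}.$$
This is false at $r=1/\alpha$, and hence for slightly larger $r$. So $p_*>1/\alpha$.

### 7.3. Failure below $p_*$

By scaling we may replace $A=1$ by $A=c_0$. Take a mesh of $[0,1]$ and append $(1,2]$. Let $f\ge0$ with $f_{N+1}=0$. By (4.4),
$$U_{N+1}\ge\frac{\alpha\gamma}{\gamma+c_0}U_N\ge c\,(Pf)_N .$$
Since $\tau_{N+1}=1$, a uniform estimate (1.5) implies $(Pf)_N\le C\|f\|_{L^p}$. Then $\Lambda(p)<\infty$, so $p\ge p_*$.

### 7.4. Validity above $p_*$

For $F\ge0$ put
$$\Psi_s(F;t,\ell)=\sup_{L\ge\ell}\Big(\frac1L\int_{t-L}^tF^s\Big)^{1/s}.$$

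**Lemma 11.** *For $s>p_*$ and $\nu>0$,*
$$\nu(R(\nu)F)_n\le C\,\Psi_s(F;t_n,\nu^{-1/\alpha}).$$

*Proof.* Scale to $\nu=1$. Choose $p_*<r<s$ and put $q=s/r$. Let
$$S_0=\{k\le n:d_{nk}\le1\},\qquad S_i=\{k:2^{i-1}<d_{nk}\le2^i\}\quad(i\ge1).$$
By (4.5) and (7.1),
$$\sum_{k\in S_i}R_{nk}(1)F_k^q\le C\,\Psi_s(F;t_n,1)^q .$$
By Hölder's inequality, it remains to bound $\sum_im_i^{1-1/q}$, where $m_i=\sum_{k\in S_i}R_{nk}(1)\le1$.

Let $S_i$ be a nonempty shell other than the first two. Let $S_{i'}$ be the preceding nonempty shell, so $i'\ge1$, and put $l=\max S_i$. Then $l+1\in S_{i'}$, so $t_n-t_l>2^{i'-1}$. By Lemma 4(2),
$$m_i\le1-\sum_{k>l}R_{nk}(1)\le\gamma(t_n-t_l)^{-\alpha}\le C2^{-i'\alpha}.$$
The indices $i'$ are distinct, so the sum is bounded. ∎

Now fix $p>p_*$, and choose $q>1$ and $s$ with $qp_*<s<p$.

**Lemma 12.** *For every $n$ and $\ell>0$ there is $\xi\in X$ such that*
$$\frac1\ell\int_{t_n-\ell}^{t_n}\|AU-\xi\|\le C\Psi,\qquad\Psi:=\Psi_s(\|f\|;t_n,\ell).$$

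*Proof.* Let $t_n-\ell\le t_m\le t_n$. Apply Lemma 11 to $\|f\|^q$ with exponent $s/q$, and enlarge the averaging intervals by $\ell$. This gives
$$\big(\nu(R(\nu)\|f\|^q)_m\big)^{1/q}\le C(1+\ell\nu^{1/\alpha})^{1/s}\Psi . \tag{7.5}$$
By Jensen's inequality the same bound holds with $q$ replaced by $1$.

Put $\mu=c_0\ell^{-\alpha}$ and write $AU=AU^\mu+H$.

*The term $AU^\mu$.* If $I_k$ meets $(t_n-\ell,t_n)$, then (4.4) and Lemma 4(5) give
$$\mu R_{nk}(c_2\mu)\ge c\,\frac{\mu\tau_k(\ell+\tau_k)^{\alpha-1}}{1+\mu\tau_k^\alpha}\ge c\,\frac{\min(\tau_k,\ell)}\ell .$$
Proposition 10 and (7.5) therefore yield
$$\frac1\ell\int_{t_n-\ell}^{t_n}\|AU^\mu\|^q\le C\Psi^q .$$

*The term $H$.* It suffices to show that $\|H_n-H_m\|\le C\Psi$ whenever $t_n-\ell\le t_m\le t_n$, where $H_0=0$. We can then take $\xi=H_n$.

We have $H=\Phi(A)f$, where
$$\Phi(\lambda)=\lambda\big(R(\lambda)-R(\lambda+\mu)\big)=\lambda\mu R(\lambda)R(\lambda+\mu).$$
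This rational function vanishes at $0$ and at $\infty$. With $\Phi_{0k}=0$, the Dunford integral gives
$$\|H_n-H_m\|\le C\int_{\partial\Sigma_\theta}\Delta(\lambda)\frac{|d\lambda|}{|\lambda|},\qquad \Delta(\lambda)=\sum_k|\Phi_{nk}(\lambda)-\Phi_{mk}(\lambda)|\,\|f_k\| .$$
Put $\nu=|\lambda|$ and $x=\nu/\mu$.

Suppose $x\ge1$. The resolvent identity gives $R(a)^2\le(2/a)R(a/2)$ entrywise for $a>0$. Hence Theorem 1 gives $|\Phi(\lambda)|\le C\mu R(c\nu)$. By (7.5),
$$\Delta(\lambda)\le Cx^{-1+1/(\alpha s)}\Psi .$$

Suppose $x\le1$. Proposition 5 gives $\|D\Phi(\lambda)\|_\infty\le C\nu$. Writing $\Phi=P(D\Phi)$ and using Lemma 4(4), we get
$$\sum_k|\Phi_{nk}-\Phi_{mk}|\le C\nu\ell^\alpha\le Cx .$$
Also $|\Phi(\lambda)|\le C\nu R(c\nu)$ by Theorem 1. Hölder's inequality and (7.5) now give
$$\Delta(\lambda)\le Cx^{1-1/q}\Psi .$$

Both bounds are integrable against $dx/x$, because $\alpha s>1$ and $q>1$. ∎

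We finish with a one-sided form of the Fefferman–Stein sharp function argument. Let $F=\|AU\|$. Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, and put $f^*=(\mathcal M\|f\|^s)^{1/s}$. For $y>0$ define
$$\Omega_y=\Big\{x:\int_{x-h}^xF>yh\text{ for some }h>0\Big\}\subset\{\mathcal MF>y\}.$$
This set is open and bounded, and it contains every cell on which $F>y$.

Let $J=(x_0,x_1)$ be a component of $\Omega_y$ containing such a cell. Let $I_n$ be the last such cell in $J$, and put $\ell=|J|$. Since $x_1\notin\Omega_y$,
$$\int_{t_n-\ell}^{t_n}F\le\int_{x_1-2\ell}^{x_1}F\le2y\ell .$$
The vector $\xi$ of Lemma 12 therefore satisfies $\|\xi\|\le2y+C\Psi$. Moreover $J\cap\{F>y\}\subset(t_n-\ell,t_n]$, and $\Psi\le C\inf_Jf^*$. Hence
$$\int_J(F-2y)_+\le C\ell\Psi\le C\int_Jf^* .$$

Sum over the components, multiply by $y^{p-2}$ and integrate over $y>0$. Since $p>s>1$, the maximal theorem gives
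$$\int F^p\le C\int f^*(\mathcal MF)^{p-1}\le C\|f\|_{L^p(X)}\|F\|_{L^p}^{p-1}.$$
Together with $DU=f-AU$, this proves (1.5) and completes the proof of Theorem 3. ∎
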